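\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\z}{\zeta}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\Lv}{\mathcal L}

\begin{document}
\title[Sharp bounds for the Lempert function]{Sharp bounds for the Lempert function and invariant distances on Levi corank one and related domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balakumar, Mahajan and Verma estimated the invariant distances of a pseudoconvex Levi corank one domain up to a multiplicative and an additive constant. We show that the Lempert function of such a domain lies between $\log(1+\Lambda/C)$ and $\log(1+C\Lambda)$ for an explicit quantity $\Lambda$, which determines it up to a bounded error. This estimate, and two-sided bounds for the Carath\'eodory, Kobayashi and Bergman distances, are proved for a class of finite type domains that allows any Levi corank. We also characterize when the Kobayashi distance obeys the same sharp estimate, and show that it does not on a real analytic Kohn--Nirenberg domain in $\C^2$.
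\end{abstract}

\maketitle

\section{Introduction}

\noindent Holomorphic maps into and out of the unit disc $\Delta$ give two extreme ways of measuring how far apart two points $A,B$ of a bounded domain $D\subset\C^n$ are. If $d_\Delta$ is the Poincar\'e distance, with $d_\Delta(0,\xi)=\tanh^{-1}|\xi|$, they are
\begin{itemize}
\item the Carath\'eodory distance $d^{Cara}_D(A,B)=\sup\{d_\Delta(f(A),f(B)): f\in\mathcal O(D,\Delta)\}$,
\item the Lempert function $\ell_D(A,B)=\inf\{d_\Delta(\xi,\xi'): f\in\mathcal O(\Delta,D),\ f(\xi)=A,\ f(\xi')=B\}$.
\end{itemize}
Let $C_D,K_D,B_D$ be the infinitesimal Carath\'eodory, Kobayashi and Bergman metrics and $d^c_D,d^k_D,d^b_D$ their integrated forms. Then $d^{Cara}_D\le d^c_D\le d^k_D\le\ell_D$ and $C_D\le B_D$; see \cite{JP}.

On strongly pseudoconvex domains, Balogh and Bonk \cite{BB} found $d^k_D$ up to a bounded additive error. Nikolov \cite{N} showed that $\ell_D-d^{Cara}_D$ is bounded there, and Kosi\'nski, Nikolov and \"Okten \cite{KNO} gave estimates that stay accurate for nearby points. Wang \cite{W} obtained additive estimates on convex domains of finite type. Less is known on weakly pseudoconvex domains without convexity. Herbort \cite{Her} gave bounds up to multiplicative constants in $\C^2$. Balakumar, Mahajan and Verma \cite{BMV} treated Levi corank one domains, as did Herbort \cite{Her2}, who dealt with the Carath\'eodory distance itself. Li, Pu and Wang \cite{LPW} have an additive estimate in $\C^2$, but for the distance of Catlin's model metric, which is only bi-Lipschitz equivalent to $d^k_D$. The description of $d^k_D$ on Levi corank one domains by Guo and Wang \cite{GW} is also bi-Lipschitz; their additive formula assumes convexity.

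\medskip

Our aim is to decide when the multiplicative constants can be removed, and to relax the restriction on the corank. Let $D=\{r<0\}\subset\C^n$, $n\ge2$, be smoothly bounded and pseudoconvex, of D'Angelo type at most $2m$. We take $r$ smooth on $\C^n$ and positive outside $\ov D$, with $W=\{r<1\}$ bounded. On $D$ put $\de=-r$, which is comparable to the distance to $\pa D$. Let $\mu_1\le\dots\le\mu_{n-1}$ be the eigenvalues of the Levi form. We assume that each $p\in\pa D$ satisfies one of the following conditions.
\begin{enumerate}
\item[(C)] The degenerate eigenvalues are comparable: $\mu_q\le C\mu_1$ on $\pa D$ near $p$, where $q$ is the larger of $1$ and the corank of the Levi form at $p$.
\item[(D)] The boundary is decoupled: in suitable affine coordinates, $D$ has a defining function $2\Re z_n+f_1(z_1)+\dots+f_{n-1}(z_{n-1})$ near $p$.
\end{enumerate}
A Levi corank one domain, and in particular any finite type domain in $\C^2$, satisfies (C) with $q=1$. An example of corank $q$ is $\{P(z_1,\dots,z_q)+|z_{q+1}|^2+\dots+|z_n|^2<1\}$, where $P$ is a homogeneous polynomial of degree at least $4$ that is positive and strictly plurisubharmonic off the origin.

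Fix a thin neighbourhood $U$ of $\pa D$. To each $\z\in U$ we attach a polynomial automorphism $\Phi^\z$ with $\Phi^\z(\z)=0$, and numbers $a_{jl}(\z)\ge0$ for $1\le j\le n$, $1\le l\le 2m$. In case (C), with $w=(x,y,w_n)\in\C^q\times\C^{n-1-q}\times\C$, the map $\Phi^\z$ is chosen so that
\begin{multline}\label{normal}
r\circ(\Phi^\z)^{-1}(w)=r(\z)+2\Re w_n+\sum_{l=2}^{2m}P_l(\z;x)+|y|^2+\Re\sum_\alpha R_\alpha(\z;x)y_\alpha\\
+O\big(|w_n||w|+|y|^2|w|+|y||x|^{m+1}+|x|^{2m+1}\big).
\end{multline}
Here $P_l$ is homogeneous of degree $l$ in $(x,\ov x)$, $\deg R_\alpha\le m$, and neither contains holomorphic or antiholomorphic monomials. For $q=1$ this is Cho's normal form \cite{Cho2}, which is the one used in \cite{BMV}. We put $a_{jl}=|P_l(\z;\cdot)|$ (the largest modulus of a coefficient) for $j\le q$, $a_{j2}=1$ for $q<j<n$, and $a_{n1}=1$. Unspecified $a_{jl}$ are zero. The construction, and its analogue in case (D), are in the appendix. For $\z\notin U$ let $\Phi^\z(z)=z-\z$ and $a_{j1}=1$ for all $j$.

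The radii, the pseudo-distance and the distorted polydiscs are
\[
\tau_j(\z,t)=\min_l\Big(\frac{t}{a_{jl}(\z)}\Big)^{1/l},\qquad d(\z,z)=\max_{j,l}a_{jl}(\z)|\Phi^\z(z)_j|^l,\qquad Q(\z,t)=\{d(\z,\cdot)<t\}.
\]
For $A,B\in D$ let
\begin{gather*}
N(A,B)=\max_j\frac{|\Phi^A(B)_j|}{\tau_j(A,\de(A))},\qquad
\Lambda(A,B)=\frac{d(A,B)}{\sqrt{\de(A)\de(B)}}+\min\{1,N(A,B)\},\\
\varrho(A,B)=\tfrac12\log(1+N(A,B))+\tfrac12\log(1+N(B,A)).
\end{gather*}
The symbols $\lesssim$ and $\approx$ denote inequality and equality up to uniform positive factors. Theorem 1.1 of \cite{BMV} states that $\varrho-l\lesssim d^c_D\le d^k_D\lesssim\varrho+L$ near the boundary of a Levi corank one domain, for some constants $l,L$. Our main result is the following.

\begin{thm}\label{thm1}
Let $D$ be a Levi corank one domain or, more generally, a smoothly bounded pseudoconvex domain of finite type satisfying {\rm(C)} or {\rm(D)} at each boundary point.
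\begin{enumerate}
\item[(i)] There is $C\ge1$ such that for all $A,B\in D$,
\begin{equation}\label{sharp}
\log\big(1+C^{-1}\Lambda(A,B)\big)\le\ell_D(A,B)\le\log\big(1+C\Lambda(A,B)\big).
\end{equation}
Moreover, uniformly on $D\times D$,
\begin{equation}\label{additive}
\ell_D(A,B)=\log\frac{\de(A)+d(A,B)}{\sqrt{\de(A)\de(B)}}+O(1).
\end{equation}
\item[(ii)] On $D\times D$ we have $d^{Cara}_D\approx d^c_D\approx d^k_D\approx d^b_D\approx\ell_D\approx\varrho$.
\end{enumerate}
\end{thm}

\noindent As far as we know, part (i) is new even in $\C^2$. Part (ii) should be credited to \cite{BMV} and \cite{Her2} in corank one; our contribution there is the extension to higher corank and to $\ell_D$. Some hypothesis beyond finite type is needed, since Edigarian \cite{E} has a real analytic pseudoconvex domain in $\C^3$ on which $d^{Cara}_D$ and $d^k_D$ are not comparable.

The plurisubharmonic weights and bumped domains in the proof go back to Catlin \cite{Ca} and Cho \cite{Cho1}. We rebuild them from a compactness property of the rescaled defining functions. The resulting holomorphic functions are summed over dyadic scales, as in the construction of peak functions by Fornaess and McNeal \cite{FM}. The exact coefficient in (i) needs two further ingredients: a negative plurisubharmonic function comparable to $-\de$ itself, and a single disc through $A$ and $B$ that is nearly extremal at both points.

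\medskip

By \eqref{sharp}, $d^k_D\le\log(1+C\Lambda)$. Whether the matching lower bound holds is decided by the growth of $d^k_D$ from one base point.

\begin{thm}\label{thm2}
Let $D$ be as in Theorem \ref{thm1} and let $z_0\in D$. The following are equivalent:
\begin{enumerate}
\item[(a)] \eqref{sharp} holds with $d^k_D$ in place of $\ell_D$, for some $C$;
\item[(b)] $\ell_D-d^k_D$ is bounded;
\item[(c)] $d^k_D(z_0,z)\ge\frac12\log(1/\de(z))-C$ on $D$, for some $C$.
\end{enumerate}
They hold if $D$ has a defining function $|f_1|^2+\dots+|f_k|^2-1$ with the $f_j$ holomorphic near $\ov D$.
\end{thm}

\noindent These conditions can fail. The example is a bounded version of the domain of Kohn and Nirenberg \cite{KN}.

\begin{thm}\label{thm3}
The set
\[
D=\Big\{z\in\C^2:\ 2\Re z_2+|z_2|^2+|z_1|^8+\tfrac{15}{7}|z_1|^2\Re z_1^6+|z_1|^{10}<0\Big\}
\]
is a bounded pseudoconvex domain of finite type with real analytic boundary. With $A_t=(0,-t)$, there are $\kappa<1/2$ and $C$ such that for $0<t\le1$,
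\[
d^k_D(A_1,A_t)\le\kappa\log(1/t)+C,\qquad\text{whereas}\qquad\ell_D(A_1,A_t)=\tfrac12\log(1/t)+O(1).
\]
\end{thm}

\noindent Thus the Balogh--Bonk formula extends to Levi corank one domains for the Lempert function, but not in general for the Kobayashi or Carath\'eodory distances. For these, a multiplicative loss in the lower bound is unavoidable. Theorem \ref{thm3} also shows that the coefficient $1/2$ asserted in Proposition 6.1 of the preprint version of \cite{BMV} is incorrect.

\section{Proof of Theorem \ref{thm1}}

\noindent Throughout, points range over a bounded set and scales $t>0$ over a bounded interval, both as large as needed. The letters $c,C$ denote uniform positive constants, $\sigma=1/(2m)$, and $\Lv_u(z;X)$ is the complex Hessian of $u$. Put
\[
\phi_{\z,t}(w)=(\Phi^\z)^{-1}\big(\tau_1(\z,t)w_1,\dots,\tau_n(\z,t)w_n\big),\qquad r_{\z,t}=t^{-1}\,r\circ\phi_{\z,t},
\]
so that $Q(\z,t)=\phi_{\z,t}(\Delta^n)$. Call $(\z,t)$ \emph{admissible} if $|r(\z)|\le t$. Conditions (C) and (D) are used only through the next statement, which is proved in the appendix. For corank one, compare \cite{Cho2} and \cite{TT}.

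\begin{prop}\label{scaling}
{\rm(a)} The degrees and coefficients of $\Phi^\z$ and $(\Phi^\z)^{-1}$ are uniformly bounded, and $\max_l a_{jl}(\z)\approx1$ for each $j$.

{\rm(b)} Every sequence of admissible pairs with $t\to0$ has a subsequence along which $r_{\z,t}$ converges in $C^2_{loc}(\C^n)$ to a plurisubharmonic polynomial
\[
\rho=2\Re w_n+\rho_0(w_1,\dots,w_{n-1})
\]
that is not constant along any non-constant holomorphic disc.
\end{prop}

\noindent In particular, the functions $r_{\z,t}$ with $(\z,t)$ admissible are bounded in $C^2$ on each compact set.

\subsection{The pseudo-distance and the distorted polydiscs}
For $K\ge1$, the definitions and Proposition \ref{scaling}(a) give
\begin{equation}\label{radii}
K^\sigma\le\frac{\tau_j(\z,Kt)}{\tau_j(\z,t)}\le K,\qquad t\lesssim\tau_j(\z,t)\lesssim t^\sigma,\qquad d(\z,z)\lesssim|z-\z|.
\end{equation}
The first of these implies that
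\begin{equation}\label{between}
|\phi_{\z,t}^{-1}(z)|_\infty\ \text{ lies between }\ d(\z,z)/t\ \text{ and }\ (d(\z,z)/t)^\sigma .
\end{equation}
Set
\[
h(\z,z)=|r(\z)|+d(\z,z),\qquad \|X\|_{z,t}=|D\phi_{z,t}(0)^{-1}X|,\qquad V(z,t)=\prod_j\tau_j(z,t)^2 .
\]
Then $V(z,t)$ is comparable to the volume of $Q(z,t)$.

\begin{lem}\label{geom}
\begin{enumerate}
\item[(i)] If $(\z,t)$ and $(\eta,t)$ are admissible and $Q(\z,t)$ meets $Q(\eta,t)$, then $Q(\eta,t)\subset Q(\z,Ct)$.
\item[(ii)] $|r(z)|\lesssim h(\z,z)\approx h(z,\z)$ and $h(\z,z)\lesssim h(\z,\eta)+h(\eta,z)$.
\item[(iii)] If $(\z,t)$ is admissible and $z\in Q(\z,t)$, then $\|X\|_{z,t}\approx|D\phi_{\z,t}^{-1}(z)X|$ and $V(z,t)\approx V(\z,t)$.
\item[(iv)] There is $\ep_0>0$ such that $h(z_0,z_k)^{\ep_0}\lesssim\sum_{i<k}h(z_i,z_{i+1})^{\ep_0}$ for all $k\ge1$ and all $z_0,\dots,z_k$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We use a rescaling argument in the spirit of \cite{Ber}. If (i) fails, there are $\z_k,\eta_k,t_k$ as in the hypothesis for which $s_k=\sup_{Q(\eta_k,t_k)}d(\z_k,\cdot)$ satisfies $s_k/t_k\to\infty$. By \eqref{radii}, $s_k\lesssim t_k^\sigma$, so $t_k\to0$ and $s_k\to0$. The maps $S_k=\phi_{\z_k,s_k}^{-1}\circ\phi_{\eta_k,t_k}$ have bounded degree, and by \eqref{between},
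\[
\sup_{\Delta^n}|S_k|_\infty=1,\qquad\inf_{\Delta^n}|S_k|_\infty\le(t_k/s_k)^\sigma .
\]
Along a subsequence, $S_k$ tends to a non-constant polynomial map $S$, and $r_{\z_k,s_k}\to\rho$. But $r_{\z_k,s_k}\circ S_k=(t_k/s_k)\,r_{\eta_k,t_k}\to0$. So $\rho\circ S=0$, contrary to Proposition \ref{scaling}(b).

(ii) The bound on $r_{\z,t}$ gives $|r(z)|\lesssim h(\z,z)$. Let $t$ be a large fixed multiple of $h(\z,z)$. Then $(\z,t)$ and $(z,t)$ are admissible and both polydiscs contain $z$, so $d(z,\z)\lesssim t$ by (i). The last inequality follows in the same way, with centres $\z,\eta$ and with $t$ a multiple of $h(\z,\eta)+h(\eta,z)$.

(iii) By (ii), $(z,Kt)$ is admissible for a fixed $K$. By (i) at the scale $Kt$ and by \eqref{between}, the map $\phi_{\z,t}^{-1}\circ\phi_{z,t}$ and its inverse are bounded on $\Delta^n$. Their degrees are bounded, hence so are their coefficients. Both claims follow by differentiating at $0$.

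(iv) By (ii), $h(\z,z)+h(z,\z)$ is a quasi-metric once it is redefined to be $0$ on the diagonal. Some positive power of a quasi-metric is comparable to a metric \cite{MS}.
\end{proof}

Pseudoconvexity gives $\Lv_r(z;X)\ge-C(|r(z)||X|^2+|X||\pa r(X)|)$. For admissible $(z,t)$ we have $|X|\lesssim t^\sigma\|X\|_{z,t}$ and $|\pa r(X)|\lesssim t\|X\|_{z,t}$. Hence
\begin{equation}\label{levi}
\Lv_r(z;X)\ge-Ct^{1+\sigma}\|X\|_{z,t}^2\qquad\text{if }|r(z)|\le t .
\end{equation}

\subsection{Plurisubharmonic weights}
We use two known facts. A real analytic hypersurface containing no germ of a complex curve is of finite type \cite{DA}. A pseudoconvex hypersurface $\Sigma$ of finite type at $0$ has Catlin's property (P) near $0$ (\cite{Ca1}, \cite[Theorem 9.2]{Ca2}). This means that there is $\ep\in(0,1)$ such that for every $K$, some smooth function $v$ near $\Sigma\cap\{|w|\le\ep\}$ satisfies $|v|\le1$ and $\Lv_v\ge K|X|^2$.

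\begin{lem}\label{local}
There are $c_0,t_0\in(0,1)$ such that for $\z\in\pa D$ and $t\le t_0$ there is a smooth plurisubharmonic function $g_{\z,t}:\{r<c_0t\}\to[0,1]$ that vanishes outside a compact subset of $Q(\z,t)$ and satisfies
\[
\Lv_{g_{\z,t}}(z;X)\ge c_0\|X\|^2_{z,t}\qquad\text{on } Q(\z,c_0t)\cap\{r<c_0t\}.
\]
\end{lem}

\begin{proof}
Otherwise there are $\z_k\in\pa D$ and $t_k\to0$ for which the conclusion fails with $c_0=1/k$. We may assume that $r_k=r_{\z_k,t_k}\to\rho$. The facts above apply to $\{\rho=0\}$. They give $\ep\in(0,1)$, $\beta>0$ and a function $v$ with $|v|\le\ep^2/8$ and $\Lv_v\ge2|X|^2$ on $\{|w|\le\ep,\ |\rho|\le2\beta\}$. For large $k$ consider
\[
\psi_k=v-|w|^2+\ep^2r_k/\beta+\ep^2/2\qquad\text{on }\{|w|\le\ep,\ -\beta\le r_k<\beta/8\}.
\]
Since $\rho$ is plurisubharmonic, $\Lv_{\psi_k}\ge|X|^2/2$. Also $\psi_k\le1$ and $\psi_k(0)\ge3\ep^2/8$, while $\psi_k\le-\ep^2/4$ wherever $|w|=\ep$ or $r_k=-\beta$.

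Let $\vartheta$ be smooth and convex, zero on $(-\infty,0]$, with $\vartheta'>0$ on $(0,\infty)$ and $\vartheta(1)=1$. Then $\vartheta\circ\psi_k$ extends by zero to a smooth plurisubharmonic function on $\{r_k<\beta/8\}$. Its Hessian is at least $c|X|^2$ on a ball about $0$, where $c$ and the ball do not depend on $k$. By \eqref{between} and Lemma \ref{geom}(iii), the function $\vartheta\circ\psi_k\circ\phi_{\z_k,t_k}^{-1}$ satisfies the conclusion with $c_0=1/k$ for large $k$. This is a contradiction.
\end{proof}

\begin{lem}\label{strip}
For all small $t$ there is a smooth function $\lambda_t:\{|r|<t\}\to[0,1]$ with
\[
\Lv_{\lambda_t}(z;X)\gtrsim\|X\|_{z,t}^2+|\pa\lambda_t(X)|^2 .
\]
\end{lem}

\begin{proof}
Choose a maximal set of points $\z_i\in\pa D$ for which the $Q(\z_i,t)$ are disjoint. Let $|r(z)|<t$ and let $z^*$ be the nearest boundary point. Then $d(z^*,z)\lesssim t$, and $Q(z^*,t)$ meets some $Q(\z_i,t)$. By Lemma \ref{geom}, $z\in Q(\z_i,Kt)$ with $K\ge1$ fixed. Put $s=Kt/c_0$ and $g=\sum_ig_{\z_i,s}$. Then $\Lv_g\gtrsim\|X\|^2_{z,t}$ on $\{|r|<t\}$.

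If $z\in Q(\z_i,s)$, then $Q(\z_i,t)$ lies in $Q(z,Ct)$ and has comparable volume. By disjointness, this happens for a bounded number of $i$. Hence $0\le g\le C$, and we take $\lambda_t=e^{g-C}$.
\end{proof}

Let $\psi$ be smooth with $0\le\psi\le1$, and let $b\in\{0,2\}$. By the Cauchy--Schwarz inequality, the term $|\pa\lambda_t(X)|^2$ in Lemma \ref{strip} absorbs the cross term in the Hessian of $\psi^2(\lambda_t-b)$. Thus, on $\{|r|<t\}$,
\begin{equation}\label{cutoff}
\Lv_{\psi^2(\lambda_t-b)}(z;X)\ge c\,\psi^2\|X\|_{z,t}^2-C\big(|\pa\psi(X)|^2+|\Lv_\psi(z;X)|\big).
\end{equation}
Fix a smooth $\chi\ge0$ with compact support in $(1/2,2)$ such that $\sum_s\chi^2(\cdot/s)=1$ on $(0,\infty)$. Here and in the next two proofs, $s$ runs over the integer powers of $2$.

\begin{lem}\label{exhaust}
There is a plurisubharmonic function $u$ on $D$ with $-u\approx\de$.
\end{lem}

\begin{proof}
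Let $\nu=\sigma/2$. Where $\de$ is small, put
\[
u_0=r+K\de^{1+\nu}+\sum_ss^{1+\nu}\chi^2(\de/s)\,\lambda_{2s}.
\]
We have
\[
\Lv_{\de^{1+\nu}}=(1+\nu)\big(\nu\de^{\nu-1}|\pa r(X)|^2-\de^\nu\Lv_r\big).
\]
For $\psi=\chi(\de/s)$, the error term in \eqref{cutoff} is $O(\de^{-2}|\pa r(X)|^2+\de^{-1}|\Lv_r|)$. So, with $c,C$ independent of $K$,
\[
\Lv_{u_0}\ge\Lv_r-C(K+1)\de^\nu|\Lv_r|+(K\nu-C)\de^{\nu-1}|\pa r(X)|^2+c\,\de^{1+\nu}\|X\|^2_{z,\de}.
\]
Fix $K\ge C/\nu$. For small $\de$ the first two terms add up to at least $2\min\{\Lv_r,0\}$. By \eqref{levi} this is absorbed by the last term, because $\nu<\sigma$. Hence there is $\de_0>0$ such that on $\{\de<\de_0\}$ the function $u_0$ is plurisubharmonic and $-\de\le u_0\le-\de/2$. Take $u=\max\{u_0,-\de_0/4\}$ there, and $u=-\de_0/4$ elsewhere.
\end{proof}

\subsection{Bumped domains and bounded holomorphic functions}
For $A\in D$ and $t\ge\de(A)$, consider Catlin's function
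\[
J(z)=\Big(t^2+\sum_{j,l}a_{jl}(A)^2|\Phi^A(z)_j|^{2l}\Big)^{1/2}\approx t+d(A,z).
\]

\begin{lem}\label{bump}
There is $\theta_0>0$, independent of $A$ and $t$, such that for $0<\theta\le\theta_0$ there is a pseudoconvex open set $\Omega$ with
\[
W\cap\{r<\theta J/32\}\subset\Omega\subset W\cap\{r<\theta J/4\}.
\]
\end{lem}

\begin{proof}
Take $\theta$ so small that $\theta J<1$ on $W$. On the collar $W'=W\cap\{|r|<\theta J/2\}$ put
\[
\Psi=r+\frac{\theta}{16}\sum_ss\,\chi^2(J/s)(\lambda_{\theta s}-2).
\]
This is well defined for small $\theta$, and $r-\theta J/4\le\Psi\le r-\theta J/32$.

If $z$ is in the support of $\psi=\chi(J/s)$, then $(A,2s)$ is admissible and $z\in Q(A,2s)$. The polynomial $s^{-2}J^2\circ\phi_{A,2s}$ has bounded coefficients. So Lemma \ref{geom}(iii) and \eqref{radii} give
\[
|\pa\psi(X)|^2+|\Lv_\psi(z;X)|\lesssim\|X\|^2_{z,s}\le\theta^{2\sigma}\|X\|^2_{z,\theta s}.
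\]
By \eqref{levi} and \eqref{cutoff},
\[
\Lv_\Psi(z;X)\ge\theta J\big(c-C\theta^{2\sigma}-C(\theta J)^\sigma\big)\|X\|^2_{z,\theta J}.
\]
Since $J$ is bounded, $\Psi$ is plurisubharmonic when $\theta$ is small. The set $\Omega=D\cup\{z\in W':\Psi<0\}$ satisfies the stated inclusions. Its boundary lies in $W'\setminus\ov D$, where $\Omega$ is given by $\Psi<0$. So $\Omega$ is locally pseudoconvex, hence pseudoconvex.
\end{proof}

\begin{lem}\label{holo}
Let $A\in D$, $t\ge\de(A)$, and let $\omega(w)$ be one of $1,w_1,\dots,w_n$. There is $f\in\mathcal O(D)$ with $\|f\|^2_{L^2(D)}\lesssim V(A,t)$ such that, for all $z=\phi_{A,t}(w)\in D$,
\[
|f(z)|\lesssim\Big(\frac{t}{t+d(A,z)}\Big)^\sigma,\qquad|f(z)-\omega(w)|\lesssim|w|^2 .
\]
\end{lem}

\begin{proof}
If $t$ is bounded below, take $f=\omega\circ\phi_{A,t}^{-1}$. So let $t$ be small, and let $\z$ be the boundary point nearest to $A$. By Lemma \ref{geom} there is a fixed $K$ with
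\[
Q(A,t)\subset Q(\z,c_0Kt)\cap\{r<c_0Kt\},
\]
and $J\lesssim t$ on $Q(\z,Kt)$. Fix $\theta$, independent of $A$ and $t$, so small that the set $\Omega$ of Lemma \ref{bump} satisfies $\Omega\cap Q(\z,Kt)\subset\{r<c_0Kt\}$. Then $g=g_{\z,Kt}$ extends by zero to a smooth plurisubharmonic function on $\Omega$.

We claim that there is a uniform $\ep_1\in(0,1/4)$ such that, for $z\in D$ and $s=t+d(A,z)$,
\begin{equation}\label{ball}
\big\{z':|\phi_{A,s}^{-1}(z')-\phi_{A,s}^{-1}(z)|<\ep_1\big\}\subset\Omega .
\end{equation}
The $C^1$ bound on $r_{A,s}$ gives $r(z')\le C\ep_1s$ on this set, so it suffices to check that $J(z')\gtrsim s$. If $d(A,z)\le t$, then $J\ge t\ge s/2$. Otherwise \eqref{between} gives $|\phi_{A,s}^{-1}(z)|_\infty\ge1/2$. Then $|\phi_{A,s}^{-1}(z')|_\infty\ge1/4$, and so $d(A,z')\ge4^{-2m}s$. This proves the claim.

Let $w=\phi_{A,t}^{-1}(z)$. Let $\psi(w)$ be a fixed cut-off function supported in $\{|w|<\ep_1\}$ and equal to $1$ near $0$. Its support lies in $\Omega$ by \eqref{ball} with $z=A$. For a large fixed $K'$, the function
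\[
\varphi=K'g+(2n+2)\psi\log|w|
\]
is plurisubharmonic on $\Omega$ and bounded above. Near the support of $\ov\pa\psi$ it is smooth and bounded, with $\Lv_\varphi\ge|dw(X)|^2$. H\"ormander's theorem (\cite{H}, in the form given in \cite{Dem}) provides a solution of $\ov\pa v=\omega\,\ov\pa\psi$ on $\Omega$ with
\[
\int_\Omega|v|^2e^{-\varphi}\le\int_\Omega|\omega\,\ov\pa\psi|^2_{i\pa\ov\pa\varphi}\,e^{-\varphi}\lesssim V(A,t).
\]
Near $A$, $v$ is holomorphic and $e^{-\varphi}\approx|w|^{-2n-2}$, so $v$ and $dv$ vanish at $A$. Thus $f=\psi\omega-v$ is holomorphic on $\Omega$, has the same $1$-jet at $A$ as $\omega$, and satisfies $\|f\|^2_{L^2(\Omega)}\lesssim V(A,t)$.

The sub-mean value inequality on the set \eqref{ball} gives
\[
|f(z)|^2\lesssim V(A,t)/V(A,s)\le(t/s)^{2\sigma}.
\]
The bound on $f-\omega$ follows from Cauchy's estimates when $|w|\le\ep_1/2$, and from the boundedness of $f$ otherwise.
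\end{proof}

\subsection{Lower bounds for the Carath\'eodory distance}

\begin{prop}\label{cara}
For all $A,B\in D$,
\begin{align}
d^{Cara}_D(A,B)&\gtrsim\min\{1,N(A,B)\},\label{near}\\
d^{Cara}_D(A,B)&\ge c\log\big(h(A,B)/\de(A)\big)-C.\label{far}
\end{align}
\end{prop}

\begin{proof}
For $t\ge\de(A)$, Lemma \ref{holo} with $\omega=w_1,\dots,w_n$ gives a uniformly bounded holomorphic map $G:D\to\C^n$ with $G(A)=0$ and $|G(B)-w|\lesssim|w|^2$, where $w=\phi_{A,t}^{-1}(B)$. So there is a uniform $\ep_2\in(0,1)$ such that $d^{Cara}_D(A,B)\gtrsim|w|_\infty$ whenever $|w|_\infty\le\ep_2$. Take the least $t\ge\de(A)$ for which $|w|_\infty\le\ep_2$. It is bounded by \eqref{between}, and $|w|_\infty=\min\{\ep_2,N(A,B)\}$. This proves \eqref{near}.

Next let $t_k=2^k\de(A)$ for $0\le k\le k_1$, where $k_1$ is the first index with $t_{k_1}\ge\sup_{D\times D}h$. Let $f_k$ be given by Lemma \ref{holo} with $t=t_k$ and $\omega=1$, and put $F=\sum_k(1-f_k)$. For $z\in D$ and $d=d(A,z)$, that lemma and \eqref{between} give
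\[
|f_k(z)|\lesssim(t_k/d)^\sigma\ \text{ if }t_k\le d,\qquad|1-f_k(z)|\lesssim(d/t_k)^{2\sigma}\ \text{ if }t_k>d .
\]
Summing two geometric series, we see that $F(z)$ differs from $\#\{k:t_k\le d\}$ by a bounded complex number. Hence
\[
\big|F(z)-\log_2\big(h(A,z)/\de(A)\big)\big|<C\quad\text{on }D,\qquad F(A)=0 .
\]
So $F$ maps $D$ into the strip $\{|\Im\xi|<C\}$. The hyperbolic density of this strip is bounded below, so $d^{Cara}_D(A,B)\gtrsim|F(B)|$. This proves \eqref{far}.
\end{proof}

\subsection{Estimation of the Lempert function from below}
Write
\[
H(A,B)=\frac{h(A,B)}{\sqrt{\de(A)\de(B)}} .
\]
By Lemma \ref{geom}(ii), $H\gtrsim1$. As in \cite{BB}, we control how far a curve travels by the height it can reach.

\begin{lem}\label{curve}
Let $\gamma:[0,L]\to D$ join $A$ to $B$, and suppose that for all $s,s'$,
\[
d^{Cara}_D(\gamma(s),\gamma(s'))\le|s-s'|,\qquad\de(\gamma(s))\le Ke^{2|s-s'|}\de(\gamma(s')).
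\]
Then $L\ge\log H(A,B)-C$, where $C$ depends only on $K$ and $D$.
\end{lem}

\begin{proof}
Put $T=e^L\sqrt{\de(A)\de(B)}$. For a suitable real $s_0$,
\[
\de(\gamma(s))\le K\min\{\de(A)e^{2s},\de(B)e^{2(L-s)}\}=KTe^{-2|s-s_0|}.
\]
By \eqref{far}, $h(\gamma(s),\gamma(s'))\lesssim\de(\gamma(s))$ when $|s-s'|\le1$. Apply Lemma \ref{geom}(iv) to $\gamma(0),\gamma(1),\dots,\gamma(\lfloor L\rfloor),\gamma(L)$. It gives
\[
h(A,B)^{\ep_0}\lesssim T^{\ep_0}\sum_{i\in\mathbb Z}e^{-2\ep_0|i-s_0|}\lesssim T^{\ep_0}.\qedhere
\]
\end{proof}

\begin{prop}\label{lower}
$\ell_D\ge\log H-C$.
\end{prop}

\begin{proof}
Let $f\in\mathcal O(\Delta,D)$. For $|\xi|\le1/2$, Lemma \ref{geom}(ii) and \eqref{far} give
\[
\de(f(0))\lesssim h(f(\xi),f(0))\lesssim\de(f(\xi)).
\]
So, with $u$ from Lemma \ref{exhaust}, the negative subharmonic function $u\circ f$ is at most $-c\,\de(f(0))$ on $\{|\xi|\le1/2\}$. By the maximum principle, $u(f(\xi))\le c\,\de(f(0))\log_2|\xi|$ for $1/2\le|\xi|<1$. Thus $\de(f(\xi))\gtrsim(1-|\xi|)\de(f(0))$ on $\Delta$. Composing with automorphisms of $\Delta$, we get
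\[
\de(f(\xi'))\lesssim e^{2d_\Delta(\xi,\xi')}\de(f(\xi))\qquad(\xi,\xi'\in\Delta).
\]
If $f(\xi)=A$ and $f(\xi')=B$, apply Lemma \ref{curve} to the image under $f$ of the unit speed geodesic from $\xi$ to $\xi'$.
\end{proof}

\subsection{Estimation of the Lempert function from above}

\begin{prop}\label{upper}
$\ell_D\le\log H+C$.
\end{prop}

\begin{proof}
Nikolov, Pflug and Thomas \cite[Theorem 1]{NPT} proved that
\[
\ell_D(A,B)\le-\tfrac12\log(\de(A)\de(B))+C
\]
on every bounded domain with $C^{1+\ep}$ boundary. This settles the case in which $h(A,B)$ is bounded below. So we may assume that $t=Kh(A,B)\le t_1$, where $K$ is large and $t_1$ is small. Below, $o(1)$ denotes quantities that tend to $0$ as $K\to\infty$ and $t_1\to0$, uniformly in $A$ and $B$.

Let $\rho=r_{A,t}$ and $b=\phi_{A,t}^{-1}(B)$. Then $b=o(1)$ by \eqref{between}. By Proposition \ref{scaling}(b), on each compact set $\rho$ is bounded in $C^2$, and $\rho_{w_n}-1=o(1)$ in $C^1$. With $e_n=(0,\dots,0,1)$ and a complex affine function $v$, put
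\[
\psi(\xi)=\tfrac12(1-\xi)b+(\xi^2-1)v(\xi)e_n,\qquad E(\xi)=\rho(\psi(\xi))-2\Re(\xi^2-1).
\]
Then $\psi(1)=0$, $\psi(-1)=b$, and
\[
E_\xi(\pm1)=-\tfrac12\,\pa\rho(\psi(\pm1))\,b\pm2\big(v(\pm1)\,\rho_{w_n}(\psi(\pm1))-1\big).
\]
Choose $v(\pm1)=1+o(1)$ so that $dE(\pm1)=0$. By the chain rule, all second derivatives of $E$ are $o(1)$ on $\{|\xi|\le2\}$.

Put $\alpha=\de(A)/t=-E(1)$ and $\beta=\de(B)/t=-E(-1)$. We can now fix $K$ and $t_1$ so that $\alpha,\beta\le1$ and
\[
E(\xi)\le-\alpha+|\xi-1|^2,\qquad E(\xi)\le-\beta+|\xi+1|^2\qquad(|\xi|\le2).
\]
If $|\xi|\le2$ and $s=\Re\xi\in[0,1+\alpha/6]$, the first inequality gives
\[
\rho(\psi(\xi))\le(s-1)(3s+1)-\alpha<0 .
\]
The second gives $\rho(\psi(\xi))<0$ for $-1-\beta/6\le\Re\xi\le0$ in the same way. So $\phi_{A,t}\circ\psi$ maps the disc with diameter $(-1-\beta/6,\,1+\alpha/6)$ into $D$, and sends $1,-1$ to $A,B$. The Poincar\'e distance between $1$ and $-1$ in this disc is
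\[
\frac12\log\frac{(12+\alpha)(12+\beta)}{\alpha\beta}\le\log\big(13K\,H(A,B)\big).\qedhere
\]
\end{proof}

\subsection{End of the proof}\label{end}
Propositions \ref{lower} and \ref{upper} prove \eqref{additive}. Since $r_{A,\de(A)}(0)=-1$, there is a uniform $\ep_3\in(0,1)$ such that $|r_{A,\de(A)}+1|<1/2$ on $2\ep_3\Delta^n$. Write $N=N(A,B)$ and note that $N=|\phi_{A,\de(A)}^{-1}(B)|_\infty$.

\medskip

\noindent\emph{Case 1: $N\le\ep_3$.} Here $\de(B)\approx\de(A)$, and $d(A,B)/\de(A)\le N$ by \eqref{between}. So $\Lambda\approx N$. Since $\phi_{A,\de(A)}$ maps $2\ep_3\Delta^n$ into $D$, we have $\ell_D\lesssim N$. By \eqref{near}, $\ell_D\approx N\approx\Lambda$. These quantities are bounded, so \eqref{sharp} follows, and so does $\ell_D\lesssim\varrho$.

\medskip

\noindent\emph{Case 2: $N>\ep_3$.} Here $d(A,B)\gtrsim\de(A)$, so $\Lambda\approx H$. By \eqref{near}, $\ell_D\gtrsim1$. Hence
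\[
e^{\ell_D}-1\approx e^{\ell_D}\approx H\approx\Lambda,
\]
which is \eqref{sharp}. By \eqref{between}, $h(A,B)/\de(A)\le(1+N(A,B))^{2m}$, and the same holds with $A$ and $B$ exchanged. So $\ell_D\le\log H+C\le2m\varrho+C'$. Since $\varrho\gtrsim1$, we again get $\ell_D\lesssim\varrho$.

\medskip

This proves (i). Next, $d^{Cara}_D(A,B)\gtrsim\log(1+N)$. For $N\le1$ this is \eqref{near}. For $N>1$ we have $N\le d(A,B)/\de(A)$ by \eqref{between}, and we combine \eqref{near} with \eqref{far}. By symmetry,
\[
\varrho\lesssim d^{Cara}_D\le d^c_D\le d^k_D\le\ell_D\lesssim\varrho .
\]

It remains to treat $d^b_D$. Take $t=\de(A)$ in Lemma \ref{holo}. The choices $\omega=w_j$ give $C_D(A,X)\gtrsim\|X\|_{A,t}$. The choice $\omega=1$ shows that the Bergman kernel at $(A,A)$ is at least $c/V(A,t)$. Cauchy's estimates on $\phi_{A,t}(2\ep_3\Delta^n)$ give
\[
|df(A)X|\lesssim V(A,t)^{-1/2}\|f\|_{L^2(D)}\|X\|_{A,t}\qquad(f\in\mathcal O(D)).
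\]
The extremal formula for the Bergman metric now yields $B_D(A,X)\lesssim\|X\|_{A,t}$. Hence $C_D\le B_D\lesssim C_D$, and (ii) follows. \qed

\section{Sharp bounds for the Kobayashi distance -- Proof of Theorem \ref{thm2}}

\noindent The two outer terms of \eqref{sharp} differ by at most $2\log C$, so (a) implies (b). By \eqref{additive},
\begin{equation}\label{base}
\ell_D(z_0,z)=\tfrac12\log(1/\de(z))+O(1),
\end{equation}
so (b) implies (c).

Assume (c). Since $d^k_D\le\ell_D$, formula \eqref{base} then holds for $d^k_D$ too. The triangle inequality gives
\[
\de(z)\lesssim e^{2d^k_D(z,z')}\de(z')\qquad(z,z'\in D).
\]
Join $A$ to $B$ by a chain of holomorphic discs of total length $L<d^k_D(A,B)+1$. The images of the corresponding geodesic segments form a curve $\gamma:[0,L]\to D$ that is $1$-Lipschitz for $d^k_D$. Lemma \ref{curve} and Proposition \ref{upper} give $d^k_D=\log H+O(1)$. The two cases of Section \ref{end} now apply with $d^k_D$ in place of $\ell_D$, and they give (a).

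Finally, if $|f|^2-1$ is a defining function with $f=(f_1,\dots,f_k)$ holomorphic, then $f$ maps $D$ into the unit ball of $\C^k$. Hence $d^k_D(z_0,z)\ge\tanh^{-1}|f(z)|-\tanh^{-1}|f(z_0)|$, which gives (c). \qed

\section{The Kohn--Nirenberg domain -- Proof of Theorem \ref{thm3}}

\noindent Let $P(z)=|z|^8+\frac{15}{7}|z|^2\Re z^6$ and $F=P+|z|^{10}$, so that $D$ is defined by $r=|z_2+1|^2+F(z_1)-1$. Since $P_{z\ov z}=16|z|^6+15\Re z^6\ge0$, the function $r$ is plurisubharmonic. The derivative of $F(sz)$ at $s=1$ is $8F+2|z|^{10}$, which is positive where $F=1$. So $\{F<1\}$ is star-shaped, $D$ is connected, and $dr\ne0$ on $\pa D$. As $F\to\infty$ at infinity, $D$ is bounded. Its boundary is real analytic, hence of finite type (\cite{DF}, \cite{DA}). Since $\de(A_t)\approx t$, the formula for $\ell_D$ follows from \eqref{base}.

We now construct discs that are tangent to the normal line $\{z_1=0\}$ and have a larger derivative than the discs contained in that line. For $0<a\le1$ and $0<b<3/8$, put
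\[
f(\xi)=\xi^2(1-a\xi)^{-b},\qquad I(a,b)=\int_{-\pi}^{\pi}P(f(e^{i\theta}))(1-\cos\theta)\,d\theta .
\]
The integrand is even in $\theta$. For $0<\theta<\pi$ we have $1-e^{i\theta}=2\sin(\theta/2)e^{i(\theta-\pi)/2}$, so
\[
I(1,b)=\int_0^\pi\Big(2\sin\frac\theta2\Big)^{2-8b}\Big[1+\frac{15}{7}\cos\big(12\theta+3b(\pi-\theta)\big)\Big]d\theta .
\]
At $(\theta,b)=(0,3/8)$ the bracket equals $1-\frac{15}{7}\cos\frac\pi8<0$, and the exponent $2-8b$ equals $-1$. Therefore $I(1,b)\to-\infty$ as $b\uparrow3/8$. Fix $b$ with $I(1,b)<0$. Since $|1-ae^{i\theta}|\ge\sqrt a\,|1-e^{i\theta}|$, dominated convergence gives $a<1$ with $I=I(a,b)<0$. For these values $f$ is holomorphic near $\ov\Delta$, and $f(0)=f'(0)=0$.

Fix $0<\ep<-I/(2\pi)$. Let $G$ be holomorphic near $\ov\Delta$, with $G(0)$ real and $2\Re G=P\circ f+\ep$ on $\pa\Delta$. Since $P\circ f$ is subharmonic,
\[
P\circ f-2\Re G\le-\ep\quad\text{on }\ov\Delta .
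\]
In particular $G(0)>0$. Comparing Fourier coefficients, we find that $G'(0)$ is real and
\[
2G(0)-G'(0)=\frac{I}{2\pi}+\ep<0 .
\]
So $\kappa=G(0)/G'(0)$ lies in $(0,1/2)$.

For $s>0$ let $\psi_s=(s^{1/8}f,-sG)$. On $\ov\Delta$,
\[
r\circ\psi_s\le-\ep s+s^2|G|^2+s^{5/4}|f|^{10},
\]
which is negative for small $s$. With $t=sG(0)$ we have $\psi_s(0)=A_t$ and $\psi_s'(0)=(0,-t/\kappa)$. Hence $K_D(A_t,(0,1))\le\kappa/t$ for all small $t$. Integrating along the segment from $A_1$ to $A_t$ proves the theorem. \qed

\section{Appendix}

\noindent We construct the charts and prove Proposition \ref{scaling}. Cover $\pa D$ by finitely many small patches, each centred at a point $p$ and relatively compact in a neighbourhood where (C) or (D) holds. Assign each $\z\in U$ to one patch containing it. Since we may pass to subsequences, it suffices to treat a single patch.

\medskip

\noindent\emph{The normal form in case {\rm(C)}.} An affine map, bounded together with its inverse, sends $\z$ to $0$, makes the linear part of $r$ equal to $2\Re w_n$, and makes its Hermitian part on $\{w_n=0\}$ equal to $P_2(x)+|y|^2$. For $k=2,\dots,2m$ in turn, make the following substitutions.
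\begin{itemize}
\item If $3\le k\le m+1$, add to $y$ a holomorphic homogeneous polynomial map of degree $k-1$ in $x$. Through the term $|y|^2$, this removes the monomials $\ov x^{\,\beta}y_\alpha$ of degree $k$ and their conjugates.
\item Add to $w_n$ a holomorphic homogeneous polynomial of degree $k$ in $(x,y)$. This removes the pluriharmonic terms of degree $k$ in $(x,y)$.
\end{itemize}
Neither step changes terms of lower degree. The result is \eqref{normal}, and the degrees and coefficients of $\Phi^\z$ and its inverse are bounded. Any choice of $\Phi^\z$ with these properties will do in what follows.

Suppose that all $P_l(\z;\cdot)$ tend to $0$ along a sequence $\z\to p$. A limit of the $\Phi^\z$ then gives coordinates at $p$ in which $r(x,0,0)=O(|x|^{2m+1})$, which contradicts the bound on the type. So (a) holds on a small patch.

\medskip

\noindent\emph{The limits in case {\rm(C)}.} Take admissible pairs with $t\to0$. Let $R_{\alpha,l}$ be the part of $R_\alpha$ of degree $l$. For the moment, rescale $x$ by
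\[
\tilde\tau=\min\Big\{\tau_1(\z,t),\ \min_{\alpha,l}\big(t^{1/2}/|R_{\alpha,l}|\big)^{1/l}\Big\}
\]
instead of $\tau_1$. All the radii are $O(t^\sigma)$. After rescaling and division by $t$, each Taylor monomial of the error term in \eqref{normal} is $O(t^\sigma)$ in $C^2_{loc}$, and so is the Taylor remainder of order $2m+1$. The other terms have bounded coefficients. So a subsequence converges to
\[
\rho={\rm const}+2\Re w_n+P(x)+|y|^2+\Re\sum_\alpha\hat R_\alpha(x)y_\alpha ,
\]
where $P$ and $\hat R_\alpha$ contain no holomorphic or antiholomorphic monomials.

Levi pseudoconvexity passes to $C^2$ limits, and for $\rho$ of this form it means that $\rho$ is plurisubharmonic. The complex Hessian of $\rho$ in $x$ is then non-negative and real affine in $y$, so it is independent of $y$. Thus each $\hat R_\alpha$ is pluriharmonic, and hence zero. It follows that eventually $\tilde\tau=\tau_1$, and then $P\ne0$. So $r_{\z,t}\to\rho$, and $P$ is plurisubharmonic but not pluriharmonic.

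Let $\nu_-(x)\le\nu_+(x)$ be the least and greatest eigenvalues of $\Lv_P(x;\cdot)$. We claim that
\begin{equation}\label{compar}
\nu_-(x)\gtrsim\min\{\nu_+(x),1\}.
\end{equation}
Choose points of $\{r_{\z,t}=0\}$ that converge to a point $(x,0,w_n)$ of $\{\rho=0\}$. At these points take the complex tangent vectors
\[
L_j=\pa_j-(\pa_jr_{\z,t}/\pa_nr_{\z,t})\,\pa_n,\qquad j<n .
\]
In this basis the Levi matrix of $r_{\z,t}$ tends to ${\rm diag}(\Lv_P(x),{\rm Id})$. Since $\tau_n\lesssim\tau_j$, the vectors $\tau_j^{-1}D\phi_{\z,t}L_j$ form a basis of the complex tangent space of $\pa D$ that is uniformly equivalent to an orthonormal one. In that basis the Levi form of $\pa D$, evaluated at $(Z',Z'')\in\C^q\times\C^{n-1-q}$, is
\[
t\tau_1^{-2}\big(\Lv_P(x;Z')+o(1)|Z'|^2\big)+(1+o(1))|Z''|^2 .
\]
By the min-max principle,
\[
\mu_1\lesssim t\tau_1^{-2}(\nu_-+o(1)),\qquad\mu_q\gtrsim\min\{t\tau_1^{-2}(\nu_+-o(1)),\,1\}.
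\]
Since $t\lesssim\tau_1^2$ and $\mu_q\le C\mu_1$, we obtain \eqref{compar}.

\medskip

\noindent\emph{Absence of discs in case {\rm(C)}.} Suppose that $\rho$ is constant along a non-constant disc $(x(\xi),y(\xi),w_n(\xi))$. Taking the Laplacian in $\xi$ shows that $y$ is constant and $\Lv_P(x(\xi);x'(\xi))=0$. The map $x$ is not constant, for otherwise $w_n$ would be constant too. By \eqref{compar}, the whole Hessian $\Lv_P$ vanishes on a piece of smooth complex curve. If $q=1$, this makes $P$ harmonic, which is false.

If $q>1$, choose local holomorphic coordinates $(u,v)\in\C\times\C^{q-1}$ in which the curve is $\{v=0\}$. Let $k\ge1$ be the least order of vanishing along $\{v=0\}$ among the entries of $\Lv_P$. It is finite because $P$ is real analytic and not pluriharmonic. By \eqref{compar}, $P_{u\ov u}$ dominates all the entries near the curve, up to a constant. Hence
\[
P_{u\ov u}=T(u,v)+O(|v|^{k+1}),
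\]
where $T\ge0$ is homogeneous of degree $k$ in $(v,\ov v)$ and $T\not\equiv0$. On the other hand,
\[
\sum_j\pa_{v_j}\pa_{\ov v_j}P_{u\ov u}=\pa_u\pa_{\ov u}\sum_jP_{v_j\ov v_j}=O(|v|^k),
\]
so $T$ is harmonic in $v$. A non-negative harmonic function that vanishes at $v=0$ is zero. This contradiction proves (b) in case (C).

\medskip

\noindent\emph{Case {\rm(D)}.} Write $r=e\cdot(2\Re z_n+\sum_jf_j(z_j))$ with $e$ smooth and positive. Each $f_j$ is subharmonic. Expand
\[
f_j(\z_j+\xi)=f_j(\z_j)+2\Re h_j(\xi)+\sum_{l=2}^{2m}P_{jl}(\xi)+O(|\xi|^{2m+1}),
\]
where $h_j$ is a holomorphic polynomial of degree at most $2m$ with $h_j(0)=0$, and $P_{jl}$ is homogeneous of degree $l$ without harmonic terms. Put $a_{jl}=|P_{jl}|$ for $j<n$, $a_{n1}=1$, and
\[
\Phi^\z(z)=\Big(z_1-\z_1,\dots,z_{n-1}-\z_{n-1},\ e(\z)\Big(z_n-\z_n+\sum_jh_j(z_j-\z_j)\Big)\Big).
\]
The bound on the type gives (a) as before. The limits of $r_{\z,t}$ have the form ${\rm const}+2\Re w_n+\sum_jP_j(w_j)$, where each $P_j$ is a subharmonic polynomial that is not harmonic. If such a function is constant along a disc, taking the Laplacian shows that $w_1,\dots,w_{n-1}$ are constant on the disc, and then so is $w_n$. This proves (b). \qed

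\end{document}
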